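# A Short Proof of the Minimax Rates for Density Estimation under Besov IPM Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uppal, Singh and Póczos (2019) determined, up to logarithmic factors, how fast a density in a Besov ball can be estimated under a Besov integral probability metric. We give a short proof of their lower and upper bounds. The lower bound uses one family of priors and the Cauchy–Schwarz inequality. The upper bound uses a minimum-distance estimator, one moment bound and Hölder's inequality, with no thresholding and no splitting into events. The same arguments give the exact logarithmic factors, except in one edge case. They show that the logarithmic factor in the original upper bound is too small at some boundary parameters, and they prove that bound wherever it is true.

## 1 Introduction

Let $X_1,\dots,X_n$ be drawn independently from an unknown density $p$ in a class $\mathcal F_g$. Given a class $\mathcal F_d$ of bounded measurable discriminators, the error of an estimate $\hat p$ is measured by the integral probability metric (IPM)

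$$d(p,\hat p)=\sup_{f\in\mathcal F_d}\Big|\int f\,(p-\hat p)\Big|. \tag{$*$}$$

The main theorem of Uppal, Singh and Póczos [14, Theorems 4 and 5] treats the case where both classes are Besov balls. Up to logarithms, the best possible error is the slowest of three rates, called parametric, dense and sparse. There are two reasons to revisit its proof.

1. The proof is long. Its upper bound treats bias, variance and thresholded coefficients separately, and splits the last into four events. Its lower bound uses Fano's lemma twice, a Kullback–Leibler estimate and the Varshamov–Gilbert bound. We replace all of this by three short lemmas (Appendices B and C).

2. The logarithms in [14] do not match, and on some boundaries the stated upper bound is false. The shorter proof resolves this with little extra work (Appendix D).

## 2 Set up and Notation

We write $\ell=\log n$, $u'$ for the Hölder conjugate of $u$, and $P_n$ for the empirical distribution. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the wavelet basis and the two classes. Throughout, $n$ is large.

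### 2.1 Multiresolution Approximation and Besov Spaces

Fix an orthonormal basis $\{\psi_\lambda\}$ of $L^2(\mathbb R^D)$ made of compactly supported $r$-regular wavelets. Let $\Lambda_j$ index level $j\ge0$, with the father wavelets placed in level $0$. For a function or finite signed measure $f$, put $\beta_\lambda(f)=\int\psi_\lambda f$ and $\beta_j(f)=(\beta_\lambda(f))_{\lambda\in\Lambda_j}$. For $\sigma\ge0$ and $p,q\in[1,\infty]$, the Besov norm is

$$\|f\|_{B^\sigma_{p,q}}=\Big\|\big(2^{j(\sigma+D/2-D/p)}\|\beta_j(f)\|_p\big)_{j\ge0}\Big\|_q .$$

In [14] the father wavelets form a separate summand. The two norms agree within a factor of $2$, and our proofs apply to either.

### 2.2 Formal Problem Statement

Let $\mathcal F_d$ consist of the discriminators with $\|f\|_{B^{\sigma_d}_{p_d,q_d}}\le L_d$. Let $\mathcal F_g$ consist of the densities supported in $\mathcal X=[-T,T]^D$ with $\|p\|_{B^{\sigma_g}_{p_g,q_g}}\le L_g$. We always assume $r>\sigma_g\ge D/p_g$. The minimax risk is

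$$M=\inf_{\hat p}\sup_{p\in\mathcal F_g}\mathbb E\,d(p,\hat p).$$

Lower bounds require a nondegenerate class. For these we assume that some $g_0\in\mathcal F_g$ has norm $L_g-2\Delta<L_g$ and satisfies $g_0\ge H_0>0$ on a cube $Q_0$. The proofs in [14, Appendices B–D] also assume compact support and such a $g_0$.

Define

$$S=\sigma_g+\frac D2,\qquad s=S-\frac D{p_g},\qquad t=\sigma_d+\frac D2-\frac D{p_d},$$

$$a=\frac{\sigma_g+\sigma_d}{2\sigma_g+D},\qquad b=\frac{\sigma_g+\sigma_d-D/p_g+D/p_d'}{2\sigma_g+D-2D/p_g},\qquad \alpha=\min\{a,b,\tfrac12\}.$$

These satisfy

$$s\ge D/2,\qquad -t=s(1-2b),\qquad D/p_d'-t=S(1-2a). \tag{1}$$

Theorems 4 and 5 of [14] state, respectively, that

$$M\gtrsim\max\{n^{-a},(\ell/n)^b\}, \tag{L}$$

$$M\lesssim\sqrt{\ell}\,\big(n^{-a}+n^{-b}\big)+n^{-1/2}\qquad\text{if }p_d'>p_g. \tag{U}$$

## 3 Related Work

**Wavelet thresholding.** The proof in [14] adapts the analysis of $L^p$ losses by Donoho, Johnstone, Kerkyacharian and Picard [6]. The sequel [15] uses the same estimator. Delyon and Juditsky [4] showed that level-dependent thresholds remove the logarithm from the dense rate.

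The shortest earlier route to such rates that we know is the optimal recovery argument of [5, 7], developed for Gaussian noise. It works on the event that every noise coefficient lies below the threshold, and then evaluates a modulus of continuity regime by regime. An extra logarithm at the dense–sparse boundary already appears there.

**Weak-norm fitting and interpolation.** The closest precedent for our upper bound is the method of Nemirovskii [11]: fit the data in a weak norm, then interpolate with the smoothness constraint. Del Álamo, Li and Munk [3] apply it in white noise, fitting the maximum of the frame coefficients. Stéphanovitch, Aamari and Levrard [12] use interpolation between Hölder IPMs to analyze GANs. The rates in [3, 12] hold up to logarithms. Our modification is to fit in a weighted $\ell^m$ norm and to leave the interpolation exponent free at each level.

**Lower bounds.** The prior with one spike per block comes from the sparse normal means problem; see Johnstone [8]. Conditioning on all other blocks is Assouad's device [1], and $\chi^2$ bounds for multiple testing are classical [13]. Liu, Chang and Hu [9] recently found the effect of $q_d$ at critical smoothness under local privacy, for $p_d=2$. They also use a multilevel prior and a minimum-distance step.

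## 4 Main Results

We prove the following.

1. The lower bound (L), together with the parametric term (Theorem 1).
2. An upper bound that does not require $p_d'>p_g$ (Theorem 2).
3. A matching lower bound (Theorem 3), which shows that we obtain (U) wherever (U) is true (Corollary 4).

### 4.1 Minimax Rates over Besov Spaces

**Theorem 1 (Lower Bound).** $M\gtrsim\max\{n^{-1/2},\,n^{-a},\,(\ell/n)^b\}$.

Let $\kappa=0$ if $\sigma_g>D/p_g$, and $\kappa=1/q_g'$ if $\sigma_g=D/p_g$. The upper bound uses the following estimator.

**Minimum-distance estimator.** Given $m\ge2$ and weights $w_j\ge0$ with sum $1$, put

$$\varepsilon=\sqrt{m^{1+\kappa}/n},\qquad \rho(f)=\Big(\sum_j w_j\,2^{-jD}\|\beta_j(f)\|_m^m\Big)^{1/m}.$$

Let $\rho_0$ be the same expression restricted to levels with $2^{jD}\le n/m$. Choose $\hat p\in\mathcal F_g$ with

$$\rho_0(\hat p-P_n)\le\inf_{g\in\mathcal F_g}\rho_0(g-P_n)+\varepsilon. \tag{2}$$

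Only finitely many coefficients enter, so $\mathcal F_g$ has a $\rho_0$-dense sequence. Taking its first element that satisfies (2) makes $\hat p$ measurable.

Let $\gamma=\big(1/q_d'-(1-2\alpha)/q_g\big)_+$, and define $R_n$ by the following table. The cases are exhaustive because $a>\frac12$ forces $b>\frac12$, by (1).

| Regime | Condition | $R_n$ |
|---|---|---|
| Parametric | $\frac12<\min\{a,b\}$ | $n^{-1/2}$ |
| Dense | $a<\min\{b,\frac12\}$ | $n^{-a}$ |
| Sparse | $b<\min\{a,\frac12\}$ | $(\ell^{1+\kappa}/n)^b$ |
| Tie | $a=\frac12<b$ | $n^{-1/2}\,\ell^\gamma$ |
| Tie | $a=b\le\frac12$ | $(\ell^{1+\kappa}/n)^b\,\ell^\gamma$ |

**Theorem 2 (Upper Bound).** Let $\sigma_g>0$ and $b>0$. For suitable $m$ and $w$, the estimator (2) has risk $O(R_n)$ uniformly over $\mathcal F_g$. The one exception is the case $a=\frac12<b$, $q_d=1$, where we obtain $O(n^{-1/2}\ell^\delta)$ for any fixed $\delta>0$.

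### 4.2 Sharpness of the Logarithmic Factors

**Theorem 3 (Sharpness).** Let $p_g<\infty$. If $b>0$, then $M\gtrsim R_n$. If $b=0$, then $M\lesssim1$ when $q_g\le q_d'$, and $M=\infty$ otherwise.

**Corollary 4.** Let $p_d'>p_g$. Then (U) holds whenever $\sigma_g>D/p_g$, $\sigma_d\ne D/2$ and $a\ne b$. More generally, for $b>0$, (U) holds if and only if the total power of $\ell$ in $R_n$ is at most $\frac12$. For $b=0$, it holds if and only if $q_g\le q_d'$.

*Proof.* The hypothesis gives $p_g<\infty$, hence $\sigma_g>0$. The right side of (U) has order $n^{-1/2}$ in the parametric regime and $\sqrt\ell\,n^{-\alpha}$ otherwise. Compare this with Theorems 2 and 3. Under the three stated conditions we have $b>0$, $\kappa=0$ and no tie, so the power of $\ell$ is either $0$ or $b<\frac12$. ∎

## 5 Discussion of Results

**Source of the simplification.** A thresholding proof must calibrate a threshold and control what happens when the noise exceeds it. The estimator (2) lies in $\mathcal F_g$ for every sample, so its error is always smooth, and the triangle inequality makes that error small in $\rho$. Hölder's inequality combines these two facts in Lemma 7. The dense and sparse rates are the two branches of its exponent. The parametric rate comes from the constraint that the interpolation exponent is at most $1$.

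**Roles of $q_d$ and $q_g$.** At a tie, about $\log n$ levels contribute equally. The proof in [14] bounds their sum by its largest term, which loses this effect. For example, take

$$D=2,\quad \sigma_d=1,\quad p_d=2,\quad q_d=\infty,\quad \sigma_g=3,\quad p_g=1.$$

Then $M\asymp\ell/\sqrt n$, whereas (U) asserts $M\lesssim\sqrt{\ell/n}$. That proof also uses boundedness of the densities, which can fail when $\sigma_g=D/p_g$. This is the source of $\kappa$. For $b>0$, neither correction changes the power of $n$ found in [14].

**Conclusions.** The minimax theorem of [14] follows from Bernstein's, Hölder's and Jensen's inequalities and basic properties of wavelets. Our estimator uses the parameters of both classes and is harder to compute than thresholding. We do not revisit the separate results of [14] on linear estimators and neural networks.

## Appendix A: Technical Definitions and Notation

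We use these standard properties of the basis [10, Chapters 2–3].

- **(W1)** A level-$j$ wavelet is bounded by $C2^{jD/2}$ and supported in a cube of side $C2^{-j}$. Each point lies in at most $C$ of these cubes, and at most $C2^{jD}$ of them meet $\mathcal X$.
- **(W2)** The wavelets are Lipschitz, and those of level $j\ge1$ have integral zero. A cube of volume $V\ge C2^{-jD}$ contains the supports of at least $cV2^{jD}$ level-$j$ wavelets.
- **(W3)** The wavelet series of an integrable function, summed level by level, converges in $L^1$.

**The loss in coefficients.** Duality of sequence norms gives

$$d(p,g)\asymp\Big\|\big(2^{-jt}\|\beta_j(p-g)\|_{p_d'}\big)_j\Big\|_{q_d'}. \tag{3}$$

For $\lesssim$, expand $p-g$ by (W3), integrate against the bounded function $f$, and apply Hölder's inequality. For $\gtrsim$, test against finite wavelet sums. This direction also applies when $g$ is a signed measure.

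**Hölder's inequality.** For $z,x\in[0,\infty)^N$, $\eta\in[0,1]$ and $u,m,k\in[1,\infty]$, with products and powers taken entrywise,

$$\|z^\eta x^{1-\eta}\|_u\le N^{(1/u-\eta/m-(1-\eta)/k)_+}\,\|z\|_m^\eta\,\|x\|_k^{1-\eta}. \tag{4}$$

**Bernstein's inequality** (moment form; [2, Theorems 2.3 and 2.10]). Let $\bar Y$ be the mean of $n$ IID variables with $|Y_i|\le B$ and $\mathbb EY_i^2\le V$. For all $m\ge2$ and an absolute constant $C$,

$$\big(\mathbb E|\bar Y-\mathbb E\bar Y|^m\big)^{1/m}\le C\big(\sqrt{mV/n}+mB/n\big). \tag{5}$$

## Appendix B: Proof of the Lower Bound

We hide one spike of height $h$ in each of several blocks of $N$ wavelets.

**Lemma 5 (Blocks).** There is a constant $c_0>0$ with the following property. Let $g\in\mathcal F_g$ have norm at most $L_g-\Delta$, with $g\ge H\ge H_0$ on a cube $Q$. Let $I$ be a finite set of positive levels, and let $N\ge2$ and $K_j\ge1$ be integers. Suppose that $Q$ contains the supports of $K_jN$ level-$j$ wavelets for each $j\in I$. If $h>0$ satisfies

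$$h\,\big\|(2^{js}K_j^{1/p_g})_{j\in I}\big\|_{q_g}\le c_0\qquad\text{and}\qquad 4nh^2\le H\log N, \tag{6}$$

then $M\gtrsim h\,\big\|(2^{-jt}K_j^{1/p_d'})_{j\in I}\big\|_{q_d'}$.

*Proof.* At level $j$, divide these wavelets into $K_j$ blocks of size $N$. Draw an index $\omega_B$ uniformly from each block $B$, independently, and set

$$p_\omega=g+h\sum_B\psi_{\omega_B}.$$

The perturbation has integral zero and Besov norm at most $c_0$. By (W1), (1) and (6), its supremum norm is at most $Ch\sum_{j\in I}2^{jD/2}\lesssim h2^{s\max I}\le c_0$. So for small $c_0$ we have $p_\omega\in\mathcal F_g$ and $p_\omega\ge H/2$ on $Q$. The same holds if one spike is removed.

Given any estimator $\hat p$, guess $\omega_B$ by the first $\hat\omega_B\in B$ that maximizes $\beta_\lambda(\hat p-g)$. Condition on the other blocks. Let $p_*$ be the density with no spike in $B$, and let $\mathbb P_*$ and $\mathbb P_\lambda$ be the laws of the sample under $p_*$ and $p_*+h\psi_\lambda$. Then

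$$\mathbb E_*\Big(\frac{d\mathbb P_\lambda}{d\mathbb P_*}\Big)^2=\Big(1+h^2\int_Q\frac{\psi_\lambda^2}{p_*}\Big)^n\le e^{2nh^2/H}\le\sqrt N .$$

Applying Cauchy–Schwarz twice, the probability of a correct guess is

$$\frac1N\sum_{\lambda\in B}\mathbb P_\lambda(\hat\omega_B=\lambda)\le\frac{N^{1/4}}N\sum_{\lambda\in B}\mathbb P_*(\hat\omega_B=\lambda)^{1/2}\le N^{-1/4}<\frac67 .$$

Hence the fraction $F_j$ of wrong guesses at level $j$ has mean at least $1/7$. A wrong guess forces some coefficient of $\hat p-p_\omega$ in that block to have size at least $h/2$. Since $0\le F_j\le1$,

$$\|\beta_j(\hat p-p_\omega)\|_{p_d'}\ge\tfrac h2\,K_j^{1/p_d'}F_j .$$

Insert this in (3), average over $\omega$ and the sample, and move the expectation inside the norm by Jensen's inequality. ∎

*Proof of Theorem 1.* We apply Lemma 5 twice, with $(g,H,Q)=(g_0,H_0,Q_0)$.

*Many small blocks.* Take $N=2$, $K_j\asymp2^{jD}$ and $h=cn^{-1/2}$. Let $I$ contain all levels above a large constant with $2^{jS}\le\sqrt n$. Since $2^{js}K_j^{1/p_g}\asymp2^{jS}$, condition (6) holds for small $c$. By (1),

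$$M\gtrsim n^{-1/2}\,\big\|(2^{jS(1-2a)})_{j\in I}\big\|_{q_d'}. \tag{7}$$

The first level gives $n^{-1/2}$, and the last gives $n^{-a}$.

*One large block.* Take a single level with $2^{js}\asymp\sqrt{n/\ell}$, and let $K_j=1$, $N\asymp2^{jD}$ and $h=c\sqrt{\ell/n}$. Since $\log N\asymp\ell$, condition (6) holds for small $c$. By (1), $M\gtrsim h2^{-jt}\asymp(\ell/n)^b$. ∎

## Appendix C: Proof of the Upper Bound

The first lemma contains all the probability that we need.

**Lemma 6 (Fit).** If $\sigma_g>0$, then $\mathbb E\,\rho(\hat p-p)\lesssim\varepsilon$, uniformly in $p\in\mathcal F_g$, $m$ and $w$.

*Proof.* We first check that $\|p\|_{L^k}\lesssim k^\kappa$ for $1\le k<\infty$. For $k\ge p_g$, (W1), (W3) and Hölder's inequality give

$$\|p\|_{L^k}\lesssim\sum_j2^{jD(1/2-1/k)}\|\beta_j(p)\|_{p_g}\le L_g\big\|(2^{-j(\sigma_g-D/p_g+D/k)})_j\big\|_{q_g'}.$$

If $\sigma_g>D/p_g$, take $k=\infty$. Otherwise $p_g<\infty$ and the right side is $O(k^{1/q_g'})$. Smaller $k$ follow because $\mathcal X$ is bounded.

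At levels with $2^{jD}>n/m$, every coefficient of $\hat p-p$ has size at most $2L_g2^{-js}\le2L_g\varepsilon$. So (W1), (2) and the triangle inequality give

$$\rho(\hat p-p)\le2\rho_0(P_n-p)+C\varepsilon .$$

Now let $2^{jD}\le n/m$ and $\lambda\in\Lambda_j$. Apply (5) with $B=C\sqrt{n/m}$ and $V=\int\psi_\lambda^2p$. Since $\psi_\lambda^2$ is a probability density, Jensen's inequality gives $V^{m/2}\le\int\psi_\lambda^2p^{m/2}$. Therefore

$$\mathbb E|\beta_\lambda(P_n-p)|^m\le(Cm/n)^{m/2}\Big(1+\int\psi_\lambda^2\,p^{m/2}\Big).$$

Sum over the $O(2^{jD})$ wavelets that meet $\mathcal X$, using $\sum_{\lambda\in\Lambda_j}\psi_\lambda^2\lesssim2^{jD}$:

$$2^{-jD}\,\mathbb E\|\beta_j(P_n-p)\|_m^m\le(Cm/n)^{m/2}\Big(1+\int p^{m/2}\Big)\le(C\varepsilon)^m .$$

Summing with the weights $w_j$ gives $\mathbb E\rho_0(P_n-p)^m\le(C\varepsilon)^m$, and so $\mathbb E\rho_0(P_n-p)\le C\varepsilon$. ∎

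Write $e_j=\beta_j(\hat p-p)$. We measure this vector in the norms of the class, the loss and the fit:

$$x_j=2^{js}\|e_j\|_{p_g},\qquad y_j=2^{-jt}\|e_j\|_{p_d'},\qquad z_j=2^{-jD/m}\|e_j\|_m .$$

Thus $\|x\|_{q_g}\lesssim1$, $\;d(p,\hat p)\asymp\|y\|_{q_d'}$ and $\rho(\hat p-p)^m=\sum_jw_jz_j^m$.

**Lemma 7 (Interpolation).** Uniformly in $j$, $m$ and $\eta\in[0,1]$,

$$y_j\lesssim2^{j\theta(\eta)}z_j^\eta x_j^{1-\eta},\qquad\text{where}\quad\theta(\eta)=\max\Big\{S(\eta-2a),\ s(\eta-2b)+\frac{\eta D}m\Big\}.$$

*Proof.* Apply (4) with both vectors equal to $|e_j|$, which has $O(2^{jD})$ nonzero entries. The resulting exponent of $2^j$ is

$$-t+\frac{\eta D}m-(1-\eta)s+D\Big(\frac1{p_d'}-\frac\eta m-\frac{1-\eta}{p_g}\Big)_+ .$$

By (1), this equals $\theta(\eta)$. ∎

*Proof of Theorem 2.* Since $a,b>0$, the number $\theta(0)$ is negative, and it does not depend on $m$. By Lemma 7 with $\eta=0$, there is a deterministic $J\asymp\ell$ with $\sum_{j\ge J}y_j\lesssim n^{-1/2}\lesssim R_n$. It remains to treat the levels $j<J$.

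If $b=\alpha$, take $m=\ell$, so that $2^{jD/m}\lesssim1$ on these levels. Otherwise let $m$ be a sufficiently large constant. In both cases $R_n\asymp\varepsilon^{2\alpha}$ when there is no tie, and $R_n\asymp\varepsilon^{2\alpha}\ell^\gamma$ at a tie.

*No tie.* For $j<J$, put

$$\mu_j=\min_{0\le\eta\le1}\varepsilon^\eta2^{j\theta(\eta)},\qquad \mu=\sum_{j<J}\mu_j,\qquad w_j=\mu_j/\mu .$$

Since $(z_j/\varepsilon)^\eta\le1+z_j/\varepsilon$, Lemma 7 gives $y_j\lesssim\mu_j(1+z_j/\varepsilon)$. Also $\sum_jw_jz_j\le\rho(\hat p-p)$ by Jensen's inequality. Lemma 6 now yields

$$\mathbb E\sum_{j<J}y_j\lesssim\mu .$$

In the parametric regime, $\theta(1)<0$ for large $m$, so $\mu\lesssim\varepsilon$.

In the dense regime let $\tau=S$, and in the sparse regime let $\tau=s$. For a small fixed $\delta>0$, both values $\eta=2\alpha\pm\delta$ lie in $[0,1]$. Because $a\neq b$, our choice of $m$ gives $2^{j\theta(\eta)}\lesssim2^{\pm j\tau\delta}$ at these values. Summing two geometric series,

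$$\mu\lesssim\varepsilon^{2\alpha}\sum_j\min\big\{(2^{j\tau}\varepsilon)^{\delta},(2^{j\tau}\varepsilon)^{-\delta}\big\}\lesssim\varepsilon^{2\alpha}.$$

*Tie.* Take $w_j=1/J$ for $j<J$, and $\eta=2\alpha$. Our choice of $m$ gives $2^{j\theta(\eta)}\lesssim1$, so $y_j\lesssim z_j^\eta x_j^{1-\eta}$. Apply (4) again, now across levels. Since $\|(z_j)_{j<J}\|_m=J^{1/m}\rho(\hat p-p)$,

$$\mathbb E\,\|(y_j)_{j<J}\|_{q_d'}\lesssim J^{\max\{\gamma,1/m\}}\,\mathbb E\,\rho(\hat p-p)^{2\alpha}\lesssim J^{\max\{\gamma,1/m\}}\,\varepsilon^{2\alpha},$$

by Lemma 6 and Jensen's inequality. If $a=b$, then $m=\ell$ and $J^{1/m}\lesssim1$. If $a=\frac12<b$, then $\gamma=1/q_d'$, and we take $m\ge q_d'$. In the exceptional case $q_d=1$, we take $m\ge1/\delta$ instead, with $\delta$ as in the theorem. ∎

## Appendix D: Proof of Theorem 3

If $b>\alpha$, the claim follows from (7), because $|I|\asymp\ell$ there. So assume $b=\alpha$.

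**A tall base density.** Suppose $\sigma_g=D/p_g$, so that $s=D/2$. By (W2), a mother wavelet is at least some $c_1>0$ on a cube. By scaling, we can choose functions $f_i=2^{-j_iD/2}\psi_{\lambda_i}$, at levels $j_i\ge 1$ with a fixed positive spacing, and cubes $Q_0\supset Q_1\supset\cdots$ such that

$$\operatorname{supp}f_i\subset Q_{i-1},\qquad f_i\ge c_1\text{ on }Q_i,\qquad \operatorname{vol}(Q_i)\asymp2^{-j_iD}.$$

At any point, at most one $f_i$ is negative. Hence, for a small constant $c$ and every $k\ge1$,

$$g_k=g_0+c\,k^{-1/q_g}\sum_{i=1}^kf_i$$

is a density of norm at most $L_g-\Delta$. On $Q_k$ it is at least $H_0+cc_1k^{\kappa}$.

**The case $b>0$.** Fix $0<\delta<\frac14$ with $\delta(p_g+2)<D/(4s)$. If $\kappa=0$, take $g=g_0$. Otherwise take $g=g_k$ with $k=\lfloor c'\ell\rfloor$ and $c'$ small. Either way, $g\ge H\asymp\ell^\kappa$ on a cube of volume $\gtrsim n^{-\delta}$.

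We apply Lemma 5 with $N=\lceil n^\delta\rceil$ and $h=c\varepsilon$, where $\varepsilon^2=\ell^{1+\kappa}/n$. The second condition in (6) holds for small $c$. We will only use levels with $2^{js}\ge n^{1/4}$ and $K_j\le n^{\delta p_g}$. By (W2) and the choice of $\delta$, the cube then contains enough wavelets.

A single level with $2^{js}\asymp1/\varepsilon$ and $K_j=1$ gives $M\gtrsim\varepsilon^{2b}$. This settles the sparse regime, and the tie $a=b$ when $\gamma=0$.

For the remaining case $a=b$, $\gamma>0$, put $U=\varepsilon^{-1}\ell^{-1/q_g}$ and

$$I=\{j:\ n^{-\delta}U\le2^{js}\le U\},\qquad K_j=\lfloor(U2^{-js})^{p_g}\rfloor .$$

Then $|I|\asymp\ell$ and $2^{js}K_j^{1/p_g}\asymp U$, so (6) holds for small $c$. When $a=b$, the identities (1) give $1/p_d'=(1-2b)/p_g$. Hence $2^{-jt}K_j^{1/p_d'}\asymp U^{1-2b}$, and

$$M\gtrsim\varepsilon\,U^{1-2b}\,\ell^{1/q_d'}=\varepsilon^{2b}\ell^\gamma .$$

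**The case $b=0$.** Here $\sigma_g=D/p_g$, $\sigma_d=0$, $p_d=1$ and $t=-s$. If $q_g\le q_d'$, then (3) shows that $\mathcal F_g$ has bounded diameter, so $M\lesssim1$.

Otherwise, start the construction of $g_k$ at a level so fine that $\|g_k-g_0\|_{L^1}\le1/n$. The two laws of the sample are then within $\frac12$ in total variation. By the triangle inequality, the risks of any estimator at $g_0$ and $g_k$ sum to at least

$$\tfrac12\,d(g_0,g_k)\asymp k^{1/q_d'-1/q_g}.$$

Letting $k\to\infty$ gives $M=\infty$. ∎

**Remark.** The summary rate in [14, Eq. (3)], stated up to logarithms, also allows $p_g=p_d'=\infty$ with $\sigma_g=0$. This case lies outside (U), but Appendix C covers it when $\sigma_d>0$. For $\lambda\in\Lambda_j$, (W1) and (W2) give $\|\beta_i(\psi_\lambda^2)\|_1\lesssim2^{iD/2}\min\{1,2^{j-i}\}$. Since $\|\beta_i(p)\|_\infty\lesssim2^{-iD/2}$, it follows that $\int\psi_\lambda^2p\lesssim j+1$. Lemma 6 therefore holds with $\varepsilon^2=m\ell/n$, and the rest of the proof gives $M\lesssim n^{-\alpha}\ell^{C}$.
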